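# Exact ground state correlations of planar Ising spin glasses without an expansion in the temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact algorithm for the ground state ensemble of a planar Ising spin glass with $N$ spins and arbitrary real couplings. It finds the degeneracy, all $N$ correlations with a given spin, and a uniformly distributed ground state in $O(N^{3/2}\log N)$ operations. Apart from one minimum-cost matching computation, it needs only $O(N^{\omega/2})$ operations, where $\omega$ is the exponent of matrix multiplication. The whole correlation matrix takes $O(N^2\log N)$ operations. For the $\pm J$ model, the bit cost of obtaining $N$ correlations is lower by a factor of $N$, up to logarithms, than that of obtaining the degeneracy alone from the density of states.

## I. Introduction

An Ising spin glass in zero field is described by the Edwards–Anderson Hamiltonian [1]

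$$H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j .\tag{1}$$

We take the $N$ spins to lie on a planar graph, which includes the square lattice with open boundaries or wound on a cylinder. When $J_{ij}=\pm J$ there are typically exponentially many ground states. A zero temperature correlation function is a uniform average over all of them.

Poulter and Blackman [2] showed how to evaluate $\langle\sigma_0\sigma_R\rangle^2$ for the $\pm J$ model exactly at $T=0$. They insert a line of defects between the two spins and apply degenerate perturbation theory [3] to the fermion matrix, continuing order by order until no zero eigenvalue remains. Each pair of spins needs its own run, and no bound on the cost in terms of $N$ is given.

The best bounds that we know for the $\pm J$ model come from computing the partition function as a polynomial in $e^{-2J/kT}$ [4]. Galluccio, Loebl and Vondrák [5] evaluate it at $O(N)$ points by nested dissection, using $O(N^{5/2})$ field operations for each prime modulus. Fix $\omega\in(2,3)$ such that $k\times k$ matrices can be multiplied in $O(k^\omega)$ operations, for example $\omega=2.38$, and let $\tilde O$ hide logarithmic factors. With Yuster's algorithm [6] for each evaluation, this route costs $\tilde O(N^{2+\omega/2})$ bit operations for the degeneracy, and as much again for each correlation. For general real couplings, the algorithm of Matoya and Oki [7] counts minimum-cost matchings in $O(N^4)$ field operations.

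At positive temperature, Thomas and Middleton [8] sample configurations, and compute correlations between the corners of their dissection, in $O(N^{3/2})$ operations. A recent exact sampler is given in Ref. [9]. Ground state averages are reached from such methods only as a limit, and the precision needed grows as $T$ falls [8]. Matching algorithms work directly at $T=0$. They give the energy and the rigid bonds [10], and they have been combined with Markov chains to sample ground states [11].

Here we show that a matching algorithm already supplies everything needed to take the limit $T\to0$. Its dual solution is a nested family of cuts, each of which every ground state crosses exactly once. These cuts divide the problem into ordinary planar dimer problems of total size $O(N)$. Moreover, the conditional mean of a spin behind a cut is a *linear* function of the spins on the cut, so two-spin correlations can be propagated without any higher correlations. The degeneracy and $N$ correlations then cost $\tilde O(N^{1+\omega/2})$ bit operations, which is Yuster's bound for merely counting the perfect matchings of a planar graph.

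Dual solutions have been used before to count optimal structures [7,12], and recursion on the cuts has been used to construct one optimal planar matching [13]. The contributions here are the counting recursion of linear total size, the linear propagation of correlations, and the resulting bounds.

Section II sets up the decomposition, and Section III proves the bounds. The linear algebra is deferred to the appendix.

## II. Formalism

Assume $N\ge3$, and add bonds of zero strength until the lattice is a simple triangulation. The Fisher graph $F$ [14] has a small triangle inside each face of the triangulation and one edge across each bond. A perfect matching uses one or three of the crossing edges at each small triangle, and these edges determine it.

Put the edge across $ij$ in the matching exactly when $\sigma_i=\sigma_j$. This is a bijection between perfect matchings and spin configurations up to a global flip. Give that edge the cost $-2J_{ij}$, and give the other edges cost zero. Then $H$ equals the cost of the matching plus a constant. We call a perfect matching of minimum cost *optimal*. If there are $g$ of them, the degeneracy is $2g$.

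Fix one optimal matching $M_0$, with spins $\sigma^0$. For any perfect matching $M$, the symmetric difference $M\triangle M_0$ consists of disjoint cycles. The faces can therefore be given signs $s_f$ that change exactly across these cycles. A product $s_xs_y$ is then $-1$ raised to the number of crossings of $M\triangle M_0$ by any dual walk from $x$ to $y$. Every site is a face of $F$, and $\sigma_i\sigma_j=\sigma_i^0\sigma_j^0s_is_j$. It suffices to compute

$$G(x,y)=\langle s_xs_y\rangle ,\tag{2}$$

where the average is uniform over optimal matchings.

Write $\delta(B)$ for the set of edges with exactly one end in the vertex set $B$. Edmonds' duality theorem [15], in the form stated in Ref. [13], provides a set of *tight* edges and a family of odd vertex sets called *blossoms*. Any two blossoms are disjoint or nested. Arrange the blossoms, the single vertices and the whole vertex set in a tree by inclusion. The *cell* $\Gamma_B$ is the graph of tight edges within $B$, with each child of $B$ contracted to a vertex and loops discarded. The theorem gives two properties.

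- **(E1)** A perfect matching is optimal if and only if all its edges are tight and it has exactly one edge in $\delta(B)$ for every blossom $B$.
- **(E2)** If $B$ is a blossom, deleting any one vertex of $\Gamma_B$ leaves a graph with a perfect matching.

By (E2), every blossom is connected through tight edges. Each tight edge belongs to exactly one cell.

We call $M_0$, the tight edges and the tree a *certificate*. Edmonds' algorithm returns one, once the blossoms with zero dual variable have been dissolved. On a planar graph this takes $O(N^{3/2}\log N)$ operations [16,17]. The two sides of a separator are solved recursively, and the $O(\sqrt N)$ separator vertices are put back one at a time, each by a search costing $O(N\log N)$ [18].

Within each cell we use the following result, which is proved in the appendix.

**Proposition.** *Let $\Gamma$ be a connected loopless plane multigraph with $n$ edges, a reference perfect matching, a marked vertex $p$ and a marked face $c$. Given edge weights $w_e$ in any field, put*

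$$Z=\sum_M w(M),\qquad Z(x,y)=\sum_M w(M)\,s_xs_y,\qquad w(M)=\prod_{e\in M}w_e ,$$

*where the sums run over perfect matchings.*

*(a) $Z$, all $\partial Z/\partial w_e$ and all $Z(c,y)$ can be found in $O(n^{\omega/2})$ operations.*

*(b) For nonnegative weights with $Z>0$, a matching can be drawn with probability $w(M)/Z$ at the same cost.*

*(c) All $Z(x,y)$ can be found in $O(n^2)$ operations.*

*(d) Given $m$ choices of the weights on the edges at $p$, all $Z(c,y)$ for all choices can be found in $O(n^{\omega/2}+mn\log n)$ operations.*

The complement of a blossom need not be connected, so its cut need not be a single closed curve. We cure this by removing the edges that never occur. Call an edge *usable* if it lies in some optimal matching.

**Lemma 1.** *Given a certificate, the usable edges can be found in $O(N^{\omega/2})$ operations.*

*Proof.* Treat the cells from the root downwards. On reaching a blossom $B$, we already know the usable edges of $\delta(B)$, since they belong to higher cells. Mark the children of $B$ in which these edges end, and join each marked vertex of $\Gamma_B$ to a new vertex $p$.

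This graph is planar. If a usable edge of $\delta(B)$ ends in a component of $F-B$, then some optimal matching has exactly one edge leaving that component, so the component is odd. Two odd components would force two matched edges into $\delta(B)$. All the usable edges of $\delta(B)$ therefore lead to one component, and contracting it to $p$ exhibits our graph as a minor of $F$.

We claim that an edge of $\Gamma_B$ is usable exactly when it lies in a perfect matching of $\Gamma_B-v$ for some marked $v$. Necessity follows from (E1). Conversely, take an optimal matching whose edge in $\delta(B)$ ends in $v$. Keep that edge and the parts outside $B$ and inside $v$. Replace the rest by the given matching of $\Gamma_B-v$, completed inside each of the other children by repeated use of (E2). The result is optimal by (E1).

The usable edges of the cell are thus those with $\partial Z/\partial w_e\neq0$ at unit weights, and part (a) finds them. The root is treated in the same way, one component at a time and without $p$. The cells have $O(N)$ edges in all, which gives the bound. To make the marks, walk up the tree from both ends of each usable edge to its cell, stopping early at a node already marked. This takes linear time in total. ∎

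Delete all edges that are not usable. The optimal matchings are now the minimum-cost perfect matchings of what remains, so their restrictions to different components are independent.

The incidence graph between the faces and the components of a plane graph is a tree. If the path from $x$ to $y$ in this tree passes through the faces $x=f_0,f_1,\dots,f_k=y$, then

$$G(x,y)=\prod_{i=1}^k G(f_{i-1},f_i).\tag{3}$$

This holds because $s_{f_{i-1}}s_{f_i}$ depends only on the matching in the component between those two faces. We may therefore work in a single component $\Lambda$.

**Lemma 2.** *Let $B$ be a blossom or a single vertex, and suppose that $B\cap\Lambda$ is a nonempty proper subset of $\Lambda$. Every optimal matching has its edge of $\delta(B)$ in $\Lambda$, and both $B\cap\Lambda$ and $\Lambda\setminus B$ are connected in $\Lambda$.*

*Proof.* Since $\Lambda$ is connected, it contains a usable edge of $\delta(B)$. If another component also contained one, independence would give an optimal matching containing both, contrary to (E1).

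Each connected piece of either side is met by a usable edge of the cut. As in Lemma 1, each piece is therefore odd, and there can be only one on each side. ∎

Choose a face of $\Lambda$, called its *entry face*, and a vertex $r$ on that face. Represent each blossom cut of $\Lambda$ by its side that does not contain $r$. These sets are again disjoint or nested. Remove duplicates, add the single vertices and the root $\Lambda$, and from now on define children and cells from this new tree.

By (E1) and Lemma 2, the optimal matchings restrict to exactly those perfect matchings of $\Lambda$ that cross every cut of the tree once. Each set other than the root is connected and has a connected complement.

We first count these matchings. Suppose that an edge of $\delta(B)$ ends at $u\in B$. Let $a_B(u)$ be the number of ways to complete the matching inside $B$ when that edge is used. For a single vertex, $a_{\{u\}}(u)=1$. Give an edge $uv$ of $\Gamma_B$, with ends in the children $B'$ and $B''$, the weight

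$$w_{uv}=a_{B'}(u)\,a_{B''}(v).\tag{4}$$

A completion inside $B$ consists of a perfect matching of the cell minus the child containing $u$, together with independent completions inside all the children. Hence

$$a_B(u)=a_{B'}(u)\,Z(\Gamma_B-B'),\qquad u\in B' .\tag{5}$$

In the same way, the number of matchings of $\Lambda$ that we want is $Z(\Gamma_\Lambda)$.

To follow the signs, take $B\ne\Lambda$ and contract its complement to a vertex $p$, in addition to contracting its children. Every contracted set is connected and has a connected complement. The contraction therefore erases only the faces whose boundaries lie within one contracted set. Each remaining edge separates the same two faces of $\Lambda$ as before.

An edge can belong to many cuts, so the cuts may be too long to list. Around $p$, however, the edges of $\delta(B)$ fall into *runs* of parallel edges that enter the same corner of a face of $\Gamma_B$. Replace each run by one edge and call the result $\hat\Gamma_B$. It has at most three times as many edges as $\Gamma_B$. For the root, put $\hat\Gamma_\Lambda=\Gamma_\Lambda$.

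Number the runs $1,\dots,\ell$ around $p$, so that $M_0$ uses run $\ell$. Let $u_j$ be the face that precedes run $j$. Give run $j$ a variable weight $b_j$, and write $Z_B$ for the sums of the Proposition on $\hat\Gamma_B$. They are linear in $b$. If run $j$ ends in the child $B'$, then

$$\lambda_j:=\partial Z_B/\partial b_j=Z(\Gamma_B-B')>0 ,\tag{6}$$

where positivity holds because the edges of the run are usable.

Crossing a run amounts to crossing its edges in turn. The face signs in $\hat\Gamma_B$, computed from the images of $M$ and $M_0$, thus agree with those in $\Lambda$.

The faces of $\hat\Gamma_B$ other than the $u_j$ will be called the *own faces* of $B$. Every face of $\Lambda$ is an own face of exactly one set, the smallest that contains its boundary. The entry face is an own face of the root, and each $u_j$ is an own face of a proper ancestor of $B$.

**Theorem 1.** *Let $B\neq\Lambda$, and let $x$ be a face with a boundary vertex outside $B$. Choose*

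$$b_j=\frac{G(x,u_j)-G(x,u_{j+1})}{2\lambda_j},\qquad\text{where } G(x,u_{\ell+1}):=-G(x,u_1).\tag{7}$$

*Then $G(x,y)=Z_B(u_1,y)$ for every face $y$ of $\hat\Gamma_B$. If $x=u_1$, then also $G(y,y')=Z_B(y,y')$ for all faces $y,y'$ of $\hat\Gamma_B$.*

*Proof.* Let $X_j$ indicate that $M$ uses run $j$. Exactly one $X_j$ equals one. In that case the signs $s_{u_1},\dots,s_{u_j}$ agree, and $s_{u_{j+1}},\dots,s_{u_\ell}$ have the opposite value. With $s_{u_{\ell+1}}:=-s_{u_1}$, this gives

$$s_{u_1}X_j=\tfrac12\,(s_{u_j}-s_{u_{j+1}}).\tag{8}$$

Condition on the edges of $M$ that have an end outside $B$. These fix all the $X_j$. They also fix $s_xs_{u_1}$: the complement of $B$ is connected, so $x$ and $u_1$ are joined by a dual walk that crosses only edges with an end outside $B$.

Suppose that the edge in $\delta(B)$ lies in run $j$ and ends at $u\in B'$. A perfect matching $M'$ of $\Gamma_B-B'$ then has $a_{B'}(u)\,w(M')$ completions. Its conditional probability is $w(M')/\lambda_j$, which depends on the outside only through $j$. Writing $Z_{B,j}=\partial Z_B/\partial b_j$, we obtain

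$$G(x,y)=\sum_j\langle s_xs_{u_1}X_j\rangle\,\frac{Z_{B,j}(u_1,y)}{\lambda_j},\qquad 
G(y,y')=\sum_j\langle X_j\rangle\,\frac{Z_{B,j}(y,y')}{\lambda_j}.\tag{9}$$

By (8), $\langle s_xs_{u_1}X_j\rangle=\lambda_jb_j$. For $x=u_1$ this quantity is $\langle X_j\rangle$. Both statements now follow from linearity in $b$. ∎

## III. Results

An operation means an arithmetic step, a comparison, a pointer step, or a random choice among a bounded number of alternatives with given weights.

**Theorem 2.** *Consider the Hamiltonian (1) on any planar graph with arbitrary real couplings. Given a certificate, the following can be obtained exactly at $T=0$.*

*(i) The degeneracy, any one prescribed correlation $\langle\prod_{i\in A}\sigma_i\rangle$, and all $N$ correlations $\langle\sigma_0\sigma_j\rangle$ with a given spin, in $O(N^{\omega/2})$ operations.*

*(ii) A uniformly distributed ground state, in $O(N^{\omega/2})$ operations.*

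*(iii) All correlations $\langle\sigma_i\sigma_j\rangle$, in $O(N^2\log N)$ operations.*

*The bit costs are $\tilde O(N^{1+\omega/2})$ for (i), the same in expectation for (ii), and $\tilde O(N^3)$ for (iii). Including the computation of the certificate, (i) and (ii) take $O(N^{3/2}\log N)$ operations, and the operation count in (iii) is unchanged.*

*Proof.* Apply Lemma 1. Root the tree of faces and components at the face containing site $0$, and take the entry face of each component to be its parent.

*Building the cells.* We check that all the graphs $\hat\Gamma_B$ can be built in $O(N\log N)$ operations without listing any cut. The tree of sets for $\Lambda$ is the subtree of the blossom tree induced on the vertices of $\Lambda$, with the path to $r$ reversed. An edge belongs to the cell of the lowest common ancestor of its ends. The children containing its ends are found by binary search in a depth-first numbering.

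For the embeddings, take a spanning tree of $\Lambda$ in which every set is connected. Such a tree results from adding edges greedily, lower cells first. Number the edge ends in the order in which a walk around this tree meets them. The cyclic order at a contracted child is the induced order.

Label both sides of each cell edge by their faces in $\Lambda$. A corner of $\Gamma_B$ contains a run exactly when its two labels differ. Indeed, an empty corner lies in a single face. For the converse, note that $\delta(B)$ is a minimal cut, so its dual is a simple cycle. A run with the same face on both sides would therefore be all of $\delta(B)$. Then $\delta(B)\subseteq\delta(B')$ for some child $B'$, and minimality of $\delta(B')$ would force $B'=B$, which is impossible.

The edge of $M_0$ in $\delta(B)$ is known from the parent cell, and its number locates run $\ell$. If $\hat\Gamma_B$ has $n_B$ edges, then

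$$\sum_B n_B=O(N),\qquad \sum_B n_B^{\omega/2}=O(N^{\omega/2}).\tag{10}$$

*Degeneracy.* Treat the cells from the leaves upwards. Part (a) of the Proposition gives all the $\lambda_j$ of a cell. By (5) and (6), $a_B(u)$ is a product of such factors along the tree path from $u$ to $B$.

We store each factor on its tree edge, and evaluate a product only when (4) asks for it. There are two requests for each edge of $\Lambda$. With path compression they cost $O(N\log N)$ multiplications in all [19]. Finally, $g$ is the product of the $Z(\Gamma_\Lambda)$ over the components.

*A prescribed correlation.* The correlation vanishes if $|A|$ is odd. Otherwise, use a spanning tree of the lattice to find a set $D$ of bonds whose sites of odd degree are exactly those of $A$. Put $z_e=-1$ on the edges of $F$ that cross $D$, and $z_e=1$ elsewhere. Then

$$\prod_{i\in A}\sigma_i=(-1)^{|D|}\prod_{e\in M}z_e .$$

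Repeat the upward pass with the extra factor $z_{uv}$ in (4). The recursion involves no division and remains valid for signed counts. It gives

$$\sum_{M\text{ optimal}}\ \prod_{e\in M}z_e ,\tag{11}$$

and dividing by $(-1)^{|D|}g$ gives the correlation.

*All correlations with one spin.* Let $x$ be the entry face of $\Lambda$. In the root cell, $G(x,y)=Z_\Lambda(x,y)/Z_\Lambda$. Now treat the other cells from the root downwards. The values $G(x,u_j)$ are known when $B$ is reached, and $x$ has the boundary vertex $r\notin B$. Theorem 1 and part (a) give $G(x,y)$ for all own faces $y$ of $B$. Equation (3) joins the components, and (10) bounds the cost. This proves (i).

*Sampling.* Draw a matching of each root cell by part (b). This fixes the edge in $\delta(B)$ for every child $B$. In $\hat\Gamma_B$, give weight one to a run at the child where that edge ends, give weight zero to the other runs, and draw again. Continue downwards. By the proof of Theorem 1, each draw has the correct conditional law. A random global flip completes (ii).

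*All pairs.* Treat the cells of $\Lambda$ from the root downwards, keeping $G$ for all pairs of own faces of the cells treated so far. Part (c) handles the root.

When $B$ is reached, every stored face $x$ has a boundary vertex outside $B$, and the $u_j$ are among the stored faces. Form the vector (7) for each such $x$. Part (d), with $m=O(N)$, gives all correlations between stored faces and own faces of $B$. Part (c), with the vector for $x=u_1$, gives those between two own faces of $B$.

The cost for this cell is $O(n_B^2+Nn_B\log N)$, which sums to $O(N^2\log N)$. Equation (3) fills in each remaining entry with one multiplication. This proves (iii).

*Bit costs.* The integers that we need are the derivatives in Lemma 1, the $w_e$ and $\lambda_j$, the weights of the alternatives in sampling, the sum (11), and the numbers $g$ and $gG(x,y)$. Each has modulus $2^{O(N)}$, since it is a count or signed count of edge subsets in a graph with $O(N)$ edges.

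The Proposition holds over any field. We run it modulo $O(N)$ primes of $O(\log N)$ bits, and recover each required integer by Chinese remaindering in $\tilde O(N)$ bit operations. For sampling, the primes are run in step, and each choice is made from the recovered integers by rejection.

The computation of $G$ also divides by $2$, by the $\lambda_j$ and by the $Z(\Gamma_\Lambda)$. These are known exactly after the upward pass, and their product has $O(N^2)$ bits. Among the first $O(N^2)$ primes there are thus enough that do not divide this product, and a remainder tree finds them in $\tilde O(N^2)$ bit operations. We use those primes for $G$. In every case the bit cost is $\tilde O(N)$ times the operation count. ∎

## IV. Discussion

The zero temperature limit costs no more than one matching computation and a collection of ordinary dimer problems of total size $O(N)$. The bound does not depend on how many orders of perturbation theory a sample would require, or on the values of the couplings.

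On an $L\times L$ lattice, the correlations of one spin with all the others, including their signs, take $O(L^3\log L)$ operations. The spin glass susceptibility $N^{-1}\sum_{ij}\langle\sigma_i\sigma_j\rangle^2$ of a sample takes $O(L^4\log L)$. The counting stage can be carried out modulo primes of $O(\log N)$ bits, so these counts do not conceal the very long numbers that would arise from substituting a tiny temperature.

Little room is left in the counting stage. Part (iii) is within a logarithm of the number of entries that it returns. Also, the evaluation of (11) works for any planar graph with edge costs and for arbitrary $z_e$. With all costs zero it is the weighted dimer partition function. Curticapean and Wang [20] prove that this function cannot be computed in $O(N^{\omega_*/2-\epsilon})$ arithmetic operations for any $\epsilon>0$, where $\omega_*$ is the optimal exponent for determinants. The exponent of our counting stage is therefore best possible for the weighted problem. Their theorem does not give a lower bound for the unweighted degeneracy.

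We have not implemented the algorithm, and we offer no new estimate of the exponent $\eta$ studied in Ref. [2]. Our bounds are for the worst case and do not settle which method is faster on typical samples of moderate size. Periodic boundary conditions in both directions are not covered, since the proof uses planarity throughout.

## Appendix

We prove the Proposition. The value of $Z$, its derivatives and sampling are known in substance from nested dissection [6,21,22], and the descent with exterior matrices follows Ref. [8]. We give the full argument because we need arbitrary plane graphs, singular pivot blocks, distant faces and many weight vectors at once.

Let $A$ be a skew-symmetric matrix indexed by $I\cup S$, and call the elements of $S$ *terminals*. A *reduction* of $A$ to $S$ is a scalar $z$ and a skew-symmetric matrix $A'$ on $I'\cup S$, with $I'\subseteq I$ and $|I'|\le|S|$, such that

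$$\operatorname{Pf}(A+X)=z\operatorname{Pf}(A'+X)\tag{A1}$$

for every skew-symmetric $X$ whose rows in $I$ vanish. Here $X$ may have further indices, missing entries are zero, and the indices of $I\setminus I'$ are listed first.

Reductions can be composed. The reorderings that this requires contribute the sign of a single permutation, which is found in linear time at the end.

**Lemma 3.** *A matrix of order $k$ can be reduced in $O(k^\omega)$ operations. If $m$ versions of the row of one terminal $p$ are given, all can be reduced at an extra cost of $O(mk^{\omega-1})$. The results differ only in row and column $p$.*

*Proof.* Row bases, determinants and inverses cost $O(k^\omega)$ over any field [23]. Let $J\subseteq I$ index a row basis of $A[I,I]$. By skew symmetry, $A[J,J]$ is nonsingular. Take its Schur complement for $A'$, and put $z=\operatorname{Pf}A[J,J]$. Then (A1) is the Schur formula for Pfaffians.

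The block of $A'$ on $I'=I\setminus J$ is zero, so these indices can be paired only with terminals. If $|I'|>|S|$, the Pfaffian vanishes for every $X$, and we return $z=0$ and $I'=\emptyset$.

Neither $J$ nor the entries outside row and column $p$ depend on row $p$. That row is multiplied by one fixed matrix, which gives the bound for $m$ versions.

It remains to compute the Pfaffian of a nonsingular matrix of order $k$, including its sign. Apply the step above with $I$ the first half of the indices, which calls for one Pfaffian of order at most $k/2$. The block $A'[I',S]$ has full row rank, so we can choose a column basis $S_1$. The principal block on $I'\cup S_1$ has Pfaffian $(-1)^{q(q-1)/2}\det A'[I',S_1]$, where $q=|I'|$. Its Schur complement has order at most $k/2$. The cost thus satisfies $T(k)\le2T(k/2)+O(k^\omega)$, and $T(k)=O(k^\omega)$. ∎

**Lemma 4.** *Suppose that $A$ is supported on the $\mu$ edges of a planar graph with $t$ terminals and no isolated nonterminal. It can be reduced in $O(\mu^{\omega/2}+t^\omega)$ operations. Treating $m$ versions of one terminal row costs a further $O(m(\mu+t^{\omega-1}))$.*

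*Proof.* Partition the edges recursively into pieces. A piece $R$ has $\mu_R$ edges and $t_R$ terminals. Its terminals are those of its vertices that are original terminals or have an edge outside $R$.

Split $R$ by two rounds of the weighted planar separator theorem [16]. The first round balances edges, by placing unit weights at their midpoints. The second balances the terminals of $R$. Unless $\mu_R$ is bounded, this gives at most four pieces, each with at most $3\mu_R/4$ edges, and

$$t_i\le t_i'+O(\sqrt{\mu_R}),\qquad t_i'\le\tfrac23t_R,\qquad \sum_i t_i'\le t_R .$$

Reduce these pieces, add the resulting matrices, and apply Lemma 3 to the sum. Its order is $k_R=O(t_R+\sqrt{\mu_R})$.

For fixed $a>1$, the inequalities above imply $\sum_it_i^a\le\theta t_R^a+O(\mu_R^{a/2})$ for some $\theta<1$. Summing over all pieces gives

$$\sum_R k_R^a=O\Big(t^a+\sum_R\mu_R^{a/2}\Big).$$

The pieces with $(3/4)^{j+1}\mu<\mu_R\le(3/4)^j\mu$ are edge-disjoint, so there are at most $(4/3)^{j+1}$ of them. The last sum is therefore $O(\mu^{a/2})$ for $a>2$, and $O(\mu)$ for $a<2$. Take $a=\omega$ and $a=\omega-1$. ∎

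*Preparation of the graph.* Replace each edge $e$ of $\Gamma$ by a path of three edges. Put the weight $w_e$ on an outer one, choosing the one at $p$ if $e$ meets $p$. Next replace each vertex other than $p$ of degree $d>3$ by a path of $2d-1$ vertices. Attach its edges, in their cyclic order, to the odd-numbered vertices of this path. All other new edges have weight one.

These changes preserve the perfect matchings, their weights and the face signs. The graph is now simple, has size $O(n)$, and has degree at most three away from $p$. Kasteleyn's orientation [14] gives a skew-symmetric matrix $K$, with entries $\pm w_e$, such that $Z=\varepsilon\operatorname{Pf}K$ for all weights. The sign $\varepsilon$ is read off from the reference matching.

*Regions.* We use the recursive division of Klein, Mozes and Sommer [24]. Take a biconnected plane triangulation with $O(n)$ vertices, and let $r_i=2^ir_0$ for a sufficiently large constant $r_0$. In linear time their algorithm finds, at each level $i$, a cover of the edges by $O(n/r_i)$ connected regions. Each region has at most $r_i$ vertices, of which $O(\sqrt{r_i})$ are shared with other regions of that level. Each region above the lowest level is the union of its children, and we take the whole graph as the top level.

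We need regions that are connected without passing through $p$. Add edges to make $\Gamma$ a simple triangulation, and delete $p$. This leaves a triangulated disk $\Delta$. Join two copies of $\Delta$ along their boundaries by a band of triangles, using the edges $q_jq_j'$ and $q_jq_{j+1}'$. Divide this triangulation, and project the regions back onto $\Delta$.

We obtain a hierarchy of vertex sets $U$, each connected in $\Delta$. At level $i$, only $O(\sqrt{r_i})$ vertices of $U$ have a neighbor in $\Delta$ outside $U$. This is because an edge of $\Delta$ at a vertex lifts to an edge at either copy of that vertex, so any such vertex is the image of a shared one.

Call an edge of $\Gamma$ *active* for $U$ if it has an end in $U$. Let $S_U$ consist of $p$ and the neighbors of $U$ in $\Gamma$ that lie outside $U$. At level $i$ there are $O(r_i)$ active edges, and $|S_U|=O(\sqrt{r_i})$.

Any two faces of $\Gamma$ that touch $U$ are joined by a dual walk crossing only active edges. Indeed, the faces around one vertex of $U$ are so joined, and vertices adjacent in $\Delta$ lie on a common face of $\Gamma$. Such a walk can be found in $O(r_i)$ steps.

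*Descent.* Let $K_U$ be the part of $K$ on the active edges. For each $U$ we construct a scalar $z_U$ and a matrix $A_U$, indexed by $S_U$ and at most $|S_U|$ further indices, such that

$$Z=z_U\operatorname{Pf}(A_U+K_U)\tag{A2}$$

for all values of the active weights. At the top level, $A_U=0$ and $z_U=\varepsilon$.

To pass to a child $U'$, first reduce $K_U-K_{U'}$ to $S_U\cup S_{U'}$ by Lemma 4. Then add $A_U$ and reduce to $S_{U'}$ by Lemma 3. The two reductions give (A2) for $U'$. If the child is at level $i$, the step costs $O(r_i^{\omega/2})$. A complete traversal therefore costs

$$\sum_iO(n/r_i)\,r_i^{\omega/2}=O(n^{\omega/2}).$$

At the lowest level, the matrices in (A2) have bounded order.

*Part (a).* Every edge is active for some lowest-level set. Since $Z$ is affine in $w_e$, two evaluations of (A2) give $\partial Z/\partial w_e$.

To obtain $Z(c,y)$, carry a current face $f$ that touches $U$, starting from $f=c$. Before descending to $U'$, move $f$ to a face touching $U'$ by a walk across edges active for $U$. At each crossing, reverse the sign of that edge weight, and also reverse $z_U$ if the edge is in the reference matching. Each child works with its own copy of the active weights.

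The right side of (A2) then equals $Z(c,f)$ throughout. At the lowest level, move $f$ in turn to each face that touches $U$. Every face is reached in this way.

*Part (b).* Traverse the hierarchy depth first, making each reduction when it is needed and with the current weights. At each vertex $v$ of a lowest-level set, evaluate for each edge at $v$ the value of $Z$ with the other edges at $v$ set to zero. These values sum to the current $Z$. Choose an edge with probability proportional to its value, and keep those zeros from then on.

Only active weights change, so (A2) remains valid for all the ancestors. At the end a single perfect matching $M$ has nonzero weight. The probabilities of the successive choices multiply to $w(M)/Z$.

*Part (c).* Descend on pairs $(U_1,U_2)$ of sets from the same level, using $U_1\cup U_2$ in place of $U$. Carry two current faces, one touching each set, both starting from $c$. The right side of (A2) is then $Z(f_1,f_2)$. Each pair is obtained from the pair of its parents, so the cost is

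$$\sum_iO\big((n/r_i)^2\big)\,r_i^{\omega/2}=O(n^2).$$

*Part (d).* The vertex $p$ is a terminal in every reduction, and the $m$ choices differ only in its row. We can therefore run part (a) on all of them together. By Lemmas 3 and 4, a step at level $i$ costs a further $O(mr_i)$, including the sign changes. This is $O(mn)$ for each of the $O(\log n)$ levels, which completes the proof of the Proposition. ∎

## References

1. S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).
2. J. Poulter and J. A. Blackman, arXiv:cond-mat/0504423.
3. J. A. Blackman and J. Poulter, Phys. Rev. B **44**, 4374 (1991).
4. L. Saul and M. Kardar, Phys. Rev. E **48**, R3221 (1993).
5. A. Galluccio, M. Loebl and J. Vondrák, Phys. Rev. Lett. **84**, 5924 (2000).
6. R. Yuster, *Matrix sparsification for rank and determinant computations via nested dissection*, Proc. FOCS (2008).
7. K. Matoya and T. Oki, arXiv:1912.00620.
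8. C. K. Thomas and A. A. Middleton, arXiv:0906.5519 and arXiv:1301.1252.
9. J. Liu, T. Chen, T. Che, L. Wang, Y. Deng and P. Zhang, arXiv:2608.24382.
10. F. Barahona, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A **15**, 673 (1982).
11. H. Khoshbakht and M. Weigel, arXiv:1710.01670.
12. K. Hayashi and S. Iwata, *Counting minimum weight arborescences*, Algorithmica **80** (2018).
13. P. Sankowski, arXiv:1709.07869.
14. M. E. Fisher, J. Math. Phys. **7**, 1776 (1966); P. W. Kasteleyn, in *Graph Theory and Theoretical Physics* (Academic Press, 1967).
15. J. Edmonds, J. Res. Natl. Bur. Stand. **69B**, 125 (1965).
16. R. J. Lipton and R. E. Tarjan, SIAM J. Appl. Math. **36**, 177 (1979); SIAM J. Comput. **9**, 615 (1980).
17. F. Barahona, *Planar multicommodity flows, max cut, and the Chinese postman problem*, in *Polyhedral Combinatorics*, DIMACS Series 1 (1990).
18. H. N. Gabow, arXiv:1611.07541.
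19. R. E. Tarjan, J. ACM **26**, 690 (1979).
20. R. Curticapean and J. Wang, arXiv:2606.03975.
21. R. J. Lipton, D. J. Rose and R. E. Tarjan, SIAM J. Numer. Anal. **16**, 346 (1979).
22. D. B. Wilson, *Determinant algorithms for random planar structures*, Proc. SODA (1997); M. Mucha and P. Sankowski, Algorithmica **45**, 3 (2006).
23. O. H. Ibarra, S. Moran and R. Hui, J. Algorithms **3**, 45 (1982).
24. P. N. Klein, S. Mozes and C. Sommer, Proc. STOC (2013), arXiv:1208.2223.
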